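\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\arraystretch}{1.3}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\begin{document}

\title{A short proof of the weight distributions of several classes of cyclic codes from APN monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and let $m\geq 3$ be odd. For exponents $e$ such as the solutions of
$(p^k+1)e\equiv 2\pmod{p^m-1}$, Li, Li, Helleseth and Ding found the weight distributions of the cyclic codes
$\C_{(1,e)}$ and $\C_{(1,e,s)}$, where $s=(p^m-1)/2$, and the value distributions of two related exponential
sums. Their central result is the joint distribution of the Gauss sums of the two quadratic forms
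$\Tr(\pm ax^{p^k+1}+bx^2)$, which they obtain from a fourth moment. We give a short, self-contained proof of
all five of their theorems. If one of the two forms is degenerate, rescaling $x$ turns them into
$\Tr(\gamma(y^{p^k}\mp y)^2)$. This gives both ranks, the ratio of the two Gauss sums and the number of
degenerate forms. A first moment and one second moment then finish the proof.
\end{abstract}

\section{Introduction}\label{Sec1}

Let $p$ be an odd prime, let $m\geq 3$ be odd, and put $q=p^m$. The weight distribution of a linear code
records, for each $i$, how many codewords have exactly $i$ nonzero coordinates. For cyclic codes of length
$q-1$ over $\F_p$ it is governed by exponential sums over $\F_q$. Fix a primitive element $\pi$ of $\F_q$ and
write $m_i(x)$ for the minimal polynomial of $\pi^{-i}$ over $\F_p$. The cyclic code whose parity-check
polynomial is $m_{i_1}(x)\cdots m_{i_r}(x)$ is denoted by $\C_{(i_1,\dots,i_r)}$.

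The codes $\C_{(1,e)}$ given by perfect nonlinear monomials $x^e$ were treated in \cite{CDY,YCD}, and further
three-weight families appear in \cite{LF,CKN,ZD}. Li, Li, Helleseth and Ding \cite{LLHD} brought many such
families under one theorem. Say, as they do, that $e$ satisfies the \emph{Congruence Condition} if
\begin{equation}\label{EqCC}
(p^k+1)e\equiv 2p^{\tau}\pmod{q-1}
\end{equation}
for some $\tau\in\{0,\dots,m-1\}$ and some positive $k$ coprime to $m$. Several ternary almost perfect
nonlinear (APN) exponents are of this kind. For such $e$ and $p\equiv3\pmod 4$, they also found the weight
distribution of $\C_{(1,e,s)}$, where $s=(q-1)/2$, and the value distributions of
$$
T(a,b)=\sum_{x\in\F_q}\omega^{\Tr(ax+bx^e)},\qquad
S(a,b,c)=\sum_{x\in\F_q}\omega^{\Tr(ax+bx^e+cx^s)}.
$$
Here $\omega$ is a primitive complex $p$-th root of unity and $\Tr$ is the trace from $\F_q$ to $\F_p$.

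The difficult step in \cite{LLHD} is the joint distribution of $T_0(a,b)$ and $T_0(-a,b)$, where
$$
Q_{a,b}(x)=\Tr(ax^{p^k+1}+bx^2),\qquad T_0(a,b)=\sum_{x\in\F_q}\omega^{Q_{a,b}(x)}.
$$
The proof there quotes the distribution of $T_0$ from Feng and Luo \cite{FL}, together with the fact
\cite{CKN,ZD} that $Q_{a,b}$ and $Q_{-a,b}$ are not both degenerate when $(a,b)\neq(0,0)$. It then evaluates a
fourth moment, by a long count of the solutions of two equations in four variables. The case where
$m/\gcd(m,k)$ is odd was studied later in \cite{XLZH}; we have not seen that proof, and rely on the account of
the result in \cite{XL}.

The closest earlier argument that we know is due to Yu and Liu \cite{YL}, who treat a companion pair of forms
for even $m$. They parametrize the degenerate forms by vectors of their radicals and complete the square
inside a weighted second moment. This replaces the fourth moment by three counts of solutions of equations in
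three variables. These counts, the known distribution of $T_0$ and a separate rank lemma then give a linear
system for the multiplicities.

In this paper we apply the same parametrization and completion of the square to a single pair $(a,b)$, and
read the outcome as a change of variables (Lemma \ref{LemKey}). The ratio $T_0(a,b)/T_0(-a,b)$ of a degenerate
pair then becomes a Gauss sum in one variable over $\F_p$. This removes the fourth moment and the
three-variable counts, and it also proves the results that had to be quoted before. Theorems
\ref{Thm1}--\ref{Thm5} below are the five theorems of \cite{LLHD}, with the same hypotheses and the numbering
of the arXiv version. The statements are theirs, as are the reduction to $Q_{\pm a,b}$ and the symmetries used
in Theorem \ref{Thm2}. We assume only the trace description of cyclic codes, the diagonalization of quadratic
forms and the basic properties of the quadratic Gauss sum.

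Section \ref{Sec2} fixes notation and collects these tools. Section \ref{Sec3} proves the key lemma and
applies it to the three-weight codes. The exponential sums are handled in Section \ref{Sec4} and the codes
$\C_{(1,e,s)}$ in Section \ref{Sec5}. Section \ref{Sec6} contains final remarks.

\section{Preliminaries}\label{Sec2}

Throughout, $\eps$ ranges over $\{1,-1\}$, and
$$
\sigma=p^k,\qquad h=p^{(m-1)/2},\qquad W=(p-1)h^2=q-h^2 .
$$
We fix a non-square $\lambda\in\F_p$. It is a non-square in $\F_q$ as well, because $m$ is odd. Let $\eta$ be
the Legendre symbol, with $\eta(0)=0$, and let $g=\sum_{y\in\F_p}\omega^{y^2}$. Recall from \cite[Ch.~5]{LN}
that $g^2=\eta(-1)p$ and
$$
\sum_{y\in\F_p}\omega^{ty^2}=\sum_{y\in\F_p}\eta(y)\omega^{ty}=\eta(t)g\qquad(t\in\F_p^*).
$$
Put\footnote{These are the values used in the tables of \cite{LLHD}. The displayed definition of $\nu_0$ and
$\nu_2$ in the arXiv version has an extra factor $\sqrt p$.}
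$$
\nu_0=gh,\qquad \nu_1=ph,\qquad \nu_2=p\nu_0 .
$$

By \cite{Del}, the words $\big(\sum_j\Tr(a_jx^{i_j})\big)_{x=1,\pi,\dots,\pi^{q-2}}$ with $a_j\in\F_q$ form
the cyclic code whose parity-check polynomial is the least common multiple of the $m_{i_j}(x)$. Since
$x^s=\pm1$ for $x\neq0$, we have $\Tr(cx^s)=tx^s$ with $t=\Tr(c)$. So we index the words of $\C_{(1,e)}$ by
$(a,b)\in\F_q^2$ and those of $\C_{(1,e,s)}$ by $(a,b,t)\in\F_q^2\times\F_p$. Every nonzero index will turn out
to give a positive weight. Hence the dimensions are $2m$ and $2m+1$, and the minimal polynomials involved are
distinct. Multiplying $e$ by a power of $p$ changes neither the codes, nor the value distributions, nor $e$
modulo $p-1$. We therefore take $\tau=0$ in all proofs.

The radical of a quadratic form $Q:\F_q\to\F_p$ is the $\F_p$-space of all $u$ such that
$Q(x+u)-Q(x)-Q(u)=0$ for every $x$. The form is degenerate if its radical is nonzero. The following two lemmas
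are standard.

\begin{lem}\label{LemGauss}
Let the radical of $Q$ have dimension $i$, and let $G(Q)=\sum_{x\in\F_q}\omega^{Q(x)}$.
\begin{enumerate}
\item[(i)] $|G(Q)|^2=qp^i$, and $G(yQ)=\eta(y)^{m-i}G(Q)$ for $y\in\F_p^*$. If $i\leq2$, then
$G(Q)=\pm\nu_i$.
\item[(ii)] If $i\leq 2$ and $t\in\F_p$, then $Q(x)=t$ has $h^2+h\,\delta_t(G(Q))$ solutions, where
$$
\delta_t(\eps\nu_0)=\eps\eta(t),\qquad
\delta_t(\eps\nu_1)=\begin{cases}\eps(p-1),&t=0,\\ -\eps,&t\neq0,\end{cases}\qquad
\delta_t(\eps\nu_2)=\eps\eta(t)p .
$$
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.}
In a suitable basis $Q=d_1x_1^2+\dots+d_{m-i}x_{m-i}^2$ with all $d_j\neq0$ \cite[Theorem 6.21]{LN}. Thus
$G(Q)=\eta(d_1\cdots d_{m-i})p^ig^{m-i}$, which gives (i). The number of solutions in (ii) is
$$
\frac1p\sum_{y\in\F_p}\omega^{-ty}G(yQ)=h^2+\frac{G(Q)}{p}\sum_{y\in\F_p^*}\eta(y)^{m-i}\omega^{-ty}.
$$
The last sum is $\eta(-t)g$ for even $i$. For odd $i$ it is $p-1$ if $t=0$ and $-1$ otherwise.
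\hfill$\blacksquare$

\begin{lem}\label{LemMaps}
For every $k\geq1$, the map $y\mapsto y^\sigma+y$ permutes $\F_q$, and $y\mapsto y^{\sigma+1}$ is two-to-one
from $\F_q^*$ onto the nonzero squares. If $\gcd(m,k)=1$, then $y\mapsto y^\sigma-y$ is $p$-to-one from $\F_q$
onto the set of elements of trace $0$.
\end{lem}

\noindent\textbf{Proof.}
Apply $y\mapsto y^\sigma$ exactly $m$ times. As $m$ is odd, $y^\sigma=-y$ forces $y=-y$, and $y^\sigma=1/y$
forces $y=1/y$. So the first two maps have kernels $\{0\}$ and $\{\pm1\}$. The third map has kernel $\F_p$, and
its image lies among the $q/p$ elements of trace $0$.
\hfill$\blacksquare$

\section{Weight distributions of the three-weight cyclic codes}\label{Sec3}

We begin by describing the degenerate forms $Q_{a,b}$. The identity (\ref{EqSquare}) below occurs, in a
twisted form, within the moment computation of \cite{YL}. A trace criterion of the kind in (i) and (ii) is
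familiar from Bluher's work \cite{Bl} on the roots of $x^{\sigma+1}+ax+b$.

\begin{lem}\label{LemKey}
Let $\gcd(m,k)=1$, $(a,b)\neq(0,0)$ and $u\in\F_q^*$, and put $\gamma=-au^{\sigma+1}/2$. Then $u$ lies in the
radical of $Q_{a,b}$ if and only if
\begin{equation}\label{EqRad}
(bu^2)^\sigma=\gamma+\gamma^\sigma .
\end{equation}
When this holds, $\gamma\neq0$, the form $Q_{-a,b}$ is nondegenerate, and:
\begin{enumerate}
\item[(i)] if $\Tr(1/\gamma)\neq0$, the radical of $Q_{a,b}$ has dimension $1$;
\item[(ii)] if $\Tr(1/\gamma)=0$, it has dimension $2$ and $T_0(a,b)=p\,T_0(-a,b)$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof.}
The trace is invariant under $z\mapsto z^\sigma$, so
\begin{equation}\label{EqScale}
Q_{\pm a,b}(uy)=\Tr\big((bu^2)^\sigma y^{2\sigma}\mp2\gamma y^{\sigma+1}\big).
\end{equation}
It follows that
$Q_{a,b}(uy+u)-Q_{a,b}(uy)-Q_{a,b}(u)=2\Tr\big(((bu^2)^\sigma-\gamma-\gamma^\sigma)y^\sigma\big)$, which proves
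the first assertion.

Assume (\ref{EqRad}). Then $\gamma\neq0$, since otherwise $a=b=0$. Substituting (\ref{EqRad}) into
(\ref{EqScale}) and using $\Tr(\gamma^\sigma y^{2\sigma})=\Tr(\gamma y^2)$, we get
\begin{equation}\label{EqSquare}
Q_{a,b}(uy)=\Tr\big(\gamma(y^\sigma-y)^2\big),\qquad
Q_{-a,b}(uy)=\Tr\big(\gamma(y^\sigma+y)^2\big).
\end{equation}
By Lemma \ref{LemMaps}, $Q_{-a,b}$ is equivalent to the nondegenerate form $\Tr(\gamma z^2)$, and
$$
T_0(a,b)=p\sum_{\Tr(z)=0}\omega^{\Tr(\gamma z^2)}
=\sum_{t\in\F_p}\sum_{z\in\F_q}\omega^{\Tr(\gamma z^2+2tz)}
=T_0(-a,b)\sum_{t\in\F_p}\omega^{-t^2\Tr(1/\gamma)}.
$$
The last step uses $\gamma z^2+2tz=\gamma(z+t/\gamma)^2-t^2/\gamma$. The final sum is $\pm g$ in case (i) and
$p$ in case (ii). Hence $|T_0(a,b)|^2$ is $qp$ or $qp^2$ respectively, and Lemma \ref{LemGauss}(i) gives the
dimensions.
\hfill$\blacksquare$

\smallskip

The same lemma lets us count the degenerate forms, and so recover the distribution found in \cite{FL}. Define
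\begin{equation}\label{EqN}
n_1=(q-1)h^2,\quad n_1^{\eps}=\frac{(q-1)(h^2+\eps h)}{2},\quad n_2=\frac{(q-1)(h^2-1)}{p^2-1},\quad
n_0=q^2-1-n_1-n_2 .
\end{equation}

\begin{lem}\label{LemCount}
Let $\gcd(m,k)=1$. On the pairs $(a,b)\neq(0,0)$, the sum $T_0(a,b)$ takes each of the values $\pm\nu_0$
exactly $n_0/2$ times, the value $\eps\nu_1$ exactly $n_1^\eps$ times, and each of $\pm\nu_2$ exactly $n_2/2$
times.
\end{lem}

\noindent\textbf{Proof.}
Each $(u,\gamma)\in\F_q^*\times\F_q^*$ determines one nonzero pair $(a,b)$ through
$a=-2\gamma/u^{\sigma+1}$ and (\ref{EqRad}). By Lemma \ref{LemKey}, a pair whose radical has dimension $i$
arises in this way $p^i-1$ times. There are $(p-1)h^2$ elements $\gamma\neq0$ with $\Tr(1/\gamma)\neq0$, and
$h^2-1$ with $\Tr(1/\gamma)=0$. So exactly $n_i$ pairs have a radical of dimension $i$, for $i=0,1,2$.

By Lemma \ref{LemGauss}(i), the map $(a,b)\mapsto(\lambda a,\lambda b)$ negates the values $\pm\nu_0$ and
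$\pm\nu_2$, so these occur equally often with both signs. By orthogonality,
$\sum_{a,b\in\F_q}T_0(a,b)=q^2$, and $T_0(0,0)=q$. Therefore $\nu_1$ occurs $(q^2-q)/\nu_1=(q-1)h$ times more
often than $-\nu_1$.
\hfill$\blacksquare$

\begin{table}[ht]
\centering
\caption{Three distributions of nonzero weights}\label{Tab1}
\begin{tabular}{|c|c|c|c|}
\hline
 & $w$ & Words of weight $W-\eps w$ & Words of weight $W$\\ \hline
I & $h$ & $(p-1)n_1^\eps$ & $(q-1)(h^2+1)$\\ \hline
II & $(p-1)h/2$ & $2n_1^\eps$ & $(q-1)(q-2h^2+1)$\\ \hline
III & $(p-1)h$ & $n_1^\eps$ & $(q-1)(q-h^2+1)$\\ \hline
\end{tabular}
\end{table}

\begin{thm}\label{Thm1}
In each of the following cases $\C_{(1,e)}$ has dimension $2m$ and three nonzero weights, distributed as in
Table \ref{Tab1}.
\begin{enumerate}
\item[(i)] Suppose that $p\equiv3\pmod4$, that $e$ is even, and that $2(p^k+1)e\equiv2p^\tau\pmod{q-1}$ for
some $k\geq1$ and some $\tau$. Then the distribution is I.
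\item[(ii)] Suppose that $p$ is any odd prime and that $e$ satisfies the Congruence Condition. Then either
$e\equiv1+(p-1)/2\pmod{p-1}$ and the distribution is II, or $e\equiv1\pmod{p-1}$ and the distribution is III.
\end{enumerate}
\end{thm}

\noindent\textbf{Proof.}
(i) Put $d=\sigma+1$. Here $s$ is odd, $de$ is even and $de\equiv1\pmod s$, so $de\equiv 1+s\pmod{q-1}$. Since
$-1$ is a non-square, Lemma \ref{LemMaps} shows that $z\mapsto x=z^sz^d$ permutes $\F_q^*$. As $e$ is even,
$x^e=z^{de}=z^sz$, and so
$$
\Tr(ax+bx^e)=z^s\,\Tr(az^d+bz).
$$
The weight of the word $(a,b)$ is thus the number of $z\in\F_q$ with $\Tr(az^d+bz)\neq0$. For $a=0$ and
$b\neq0$ this number is $W$.

Let $a\neq0$ and $Q(z)=\Tr(az^d)$. We have $Q(u+uy)-Q(u)-Q(uy)=\Tr(au^d(y^\sigma+y))$, so $Q$ is nondegenerate
by Lemma \ref{LemMaps}. Hence there is a bijection $b\mapsto v$ of $\F_q$ such that
$\Tr(az^d+bz)=Q(z+v)-Q(v)$ for all $z$. The weight is therefore $q$ minus the size of the level set of $Q$
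that contains $v$. By Lemma \ref{LemGauss}(ii), one level set has size $h^2$, and $(p-1)/2$ level sets have
size $h^2+\eps h$. Summing over $v$ and $a$ gives distribution I.

(ii) Modulo $p-1$, condition (\ref{EqCC}) reads $2e\equiv2$. This gives the two cases, in which
$\lambda^e=-\lambda$ and $\lambda^e=\lambda$ respectively. As $y$ runs over $\F_q^*$, the elements
$y^{\sigma+1}$ and $\lambda y^{\sigma+1}$ together cover $\F_q^*$ twice, and
\begin{equation}\label{EqSub}
\Tr(ax+bx^e)=\begin{cases}
Q_{a,b}(y),& x=y^{\sigma+1},\\
\pm\lambda\,Q_{\pm a,b}(y),& x=\lambda y^{\sigma+1},\ \lambda^e=\pm\lambda .
\end{cases}
\end{equation}
By Lemma \ref{LemGauss}(ii), the word $(a,b)\neq(0,0)$ has weight
$$
W-\frac h2\Big(\delta_0\big(T_0(a,b)\big)+\delta_0\big(T_0(\pm a,b)\big)\Big).
$$
Only the values $\eps\nu_1$ contribute to the bracket. For the upper sign the two terms are equal, and Lemma
\ref{LemCount} gives distribution III. For the lower sign at most one term is nonzero by Lemma \ref{LemKey},
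and Lemma \ref{LemCount} gives distribution II.
\hfill$\blacksquare$

\section{Value distributions of the exponential sums}\label{Sec4}

From now on we write $U=T_0(a,b)$ and $V=T_0(-a,b)$, and we put
\begin{equation}\label{EqM}
M_+=\frac{(q-1)(pq-3q+p+1)}{4(p-1)},\qquad M_-=\frac{(p-1)(q^2-1)}{4(p+1)} .
\end{equation}

\begin{thm}\label{Thm2}
Let $p$ be any odd prime and let $\gcd(m,k)=1$. As $(a,b)$ runs over $\F_q^2$, the pair $(U,V)$ takes only the
values in Table \ref{Tab2}, with the multiplicities given there.
\end{thm}

\begin{table}[ht]
\centering
\caption{Distribution of $(U,V)=\big(T_0(a,b),T_0(-a,b)\big)$}\label{Tab2}
\begin{tabular}{|c|c|}
\hline Values & Multiplicity of each\\ \hline
$\pm(\nu_0,\nu_0)$ & $M_+$\\ \hline
$\pm(\nu_0,-\nu_0)$ & $M_-$\\ \hline
$(\pm\nu_0,\eps\nu_1)$, $(\eps\nu_1,\pm\nu_0)$ & $n_1^\eps/2$\\ \hline
$\pm(\nu_0,\nu_2)$, $\pm(\nu_2,\nu_0)$ & $n_2/2$\\ \hline
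$(q,q)$ & $1$\\ \hline
\end{tabular}
\end{table}

\noindent\textbf{Proof.}
The pair $(0,0)$ gives the last row. By Lemma \ref{LemKey}, every other value of $(U,V)$ is in one of the
first four rows. The map $(a,b)\mapsto(-a,b)$ interchanges $U$ and $V$. The map
$(a,b)\mapsto(\lambda a,\lambda b)$ negates the entries $\pm\nu_0$, $\pm\nu_2$ and fixes the entries
$\pm\nu_1$. Together with Lemma \ref{LemCount}, these symmetries give the third and fourth rows. They also show
that the two values in the first row have a common multiplicity $X$, and the two in the second row a common
multiplicity $Y$. Counting all nonzero pairs, we get
\begin{equation}\label{EqSum}
2(X+Y+n_1+n_2)=q^2-1 .
\end{equation}

By orthogonality,
$$
\sum_{a,b\in\F_q}U\overline V=q^2\,\big|\{(x,y)\in\F_q^2:\ x^2=y^2,\ x^{\sigma+1}=-y^{\sigma+1}\}\big|=q^2,
$$
because $x^2=y^2$ implies $x^{\sigma+1}=y^{\sigma+1}$. The pair $(0,0)$ already contributes $q^2$, and the
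contributions of the third row cancel. Since $|\nu_0|^2=q$ and $\nu_2=p\nu_0$, what is left is
\begin{equation}\label{EqDiff}
2q\,(X-Y+pn_2)=0 .
\end{equation}
From (\ref{EqN}), (\ref{EqSum}) and (\ref{EqDiff}),
$$
2X=(q-1)\Big(\frac{q+1}{2}-\frac{q-1}{p-1}\Big)=2M_+,\qquad
2Y=(q-1)\Big(\frac{q+1}{2}-\frac{q+1}{p+1}\Big)=2M_- .
$$
This proves the theorem.
\hfill$\blacksquare$

\smallskip

We turn to $T$ and $S$. Let $\Omega\subset\F_q$ contain exactly one element of each trace. For $t\in\F_p$ put
$C_t=(\omega^t+\omega^{-t})/2$ and $D_t=(\omega^t-\omega^{-t})/2$. In the remaining tables, the multiplicities
of entries that happen to be equal are to be added.

\begin{thm}\label{Thm3}
If $p\equiv3\pmod4$ and $e$ satisfies the Congruence Condition, then the values of $T(a,b)$ on $\F_q^2$ are
distributed as in Table \ref{Tab3}.
\end{thm}

\begin{thm}\label{Thm4}
Under the same hypotheses, the values of $S(a,b,c)$ on $\F_q^2\times\Omega$ are distributed as in Table
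\ref{Tab4}.
\end{thm}

\begin{table}[ht]
\centering
\caption{Distribution of $T(a,b)$}\label{Tab3}
\begin{tabular}{|c|c|c|}
\hline $e$ & Values & Multiplicity of each\\ \hline
odd & $0$ & $(q-1)(q-h^2+1)$\\
 & $\eps\nu_1$ & $n_1^\eps$\\
 & $q$ & $1$\\ \hline
even & $\pm\nu_0$ & $M_+$\\
 & $0$ & $2M_-$\\
 & $(\pm\nu_0+\eps\nu_1)/2$ & $n_1^\eps$\\
 & $\pm(\nu_0+\nu_2)/2$ & $n_2$\\
 & $q$ & $1$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Distribution of $S(a,b,c)$, with one copy of each row for each $t\in\F_p$}\label{Tab4}
\begin{tabular}{|c|c|c|}
\hline $e$ & Values & Multiplicity of each\\ \hline
odd & $1-C_t\pm D_t\nu_0$ & $n_0/2$\\
 & $1-C_t+\eps C_t\nu_1$ & $n_1^\eps$\\
 & $1-C_t\pm D_t\nu_2$ & $n_2/2$\\
 & $1+(q-1)C_t$ & $1$\\ \hline
even & $1-C_t\pm C_t\nu_0$ & $M_+$\\
 & $1-C_t\pm D_t\nu_0$ & $M_-$\\
 & $1-C_t+(\pm\omega^t\nu_0+\eps\omega^{-t}\nu_1)/2$ & $n_1^\eps$\\
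 & $1-C_t\pm(\omega^t\nu_0+\omega^{-t}\nu_2)/2$ & $n_2$\\
 & $1+(q-1)C_t$ & $1$\\ \hline
\end{tabular}
\end{table}

\noindent\textbf{Proof of Theorems \ref{Thm3} and \ref{Thm4}.}
Take $\lambda=-1$ in (\ref{EqSub}) and put $t=\Tr(c)$. For $y\neq0$,
\begin{equation}\label{EqSub2}
\Tr(ax+bx^e+cx^s)=\begin{cases}
Q_{a,b}(y)+t,& x=y^{\sigma+1},\\
-Q_{a,b}(y)-t,& x=-y^{\sigma+1},\ e\text{ odd},\\
Q_{-a,b}(y)-t,& x=-y^{\sigma+1},\ e\text{ even}.
\end{cases}
\end{equation}
Hence
$$
S(a,b,c)=1-C_t+\tfrac12\big(\omega^tU+\omega^{-t}U'\big),
$$
where $U'=\overline U$ for odd $e$ and $U'=V$ for even $e$. For odd $e$, insert Lemma \ref{LemCount} and note
that $\nu_0$ and $\nu_2$ are purely imaginary. For even $e$, insert Table \ref{Tab2} and note that $(U,V,t)$
and $(V,U,-t)$ give the same value. This yields Table \ref{Tab4}. Its part with $t=0$ is Table \ref{Tab3}.
\hfill$\blacksquare$

\section{Weight distribution of $\C_{(1,e,s)}$}\label{Sec5}

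The weights of the larger code can be read from the same substitution (\ref{EqSub2}).

\begin{thm}\label{Thm5}
Let $p\equiv3\pmod4$ and let $e$ satisfy the Congruence Condition. Then $\C_{(1,e,s)}$ has dimension $2m+1$.
Its subcode $\C_{(1,e)}$ has distribution III of Table \ref{Tab1} if $e$ is odd, and distribution II if $e$ is
even. The weights of all the remaining words are given in Table \ref{Tab5}.
\end{thm}

\begin{table}[ht]
\centering
\caption{Weights of the words of $\C_{(1,e,s)}$ outside $\C_{(1,e)}$}\label{Tab5}
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|c|c|c|}
\hline $e$ & Weight & Multiplicity\\ \hline
odd & $W-1-\eps h$ & $\frac{(q-1)(p^2q-q-h^2+p^2-\eps(p^2-1)h)}{2(p+1)}$\\
 & $W-1-\eps ph$ & $\frac{(q-1)(h^2-1)}{2(p+1)}$\\
 & $q-1$ & $p-1$\\ \hline
even & $W-1-\eps h$ & $\frac{(p-1)(q-1)(pq+q+2h^2+p-1-2\eps(p+1)h)}{4(p+1)}$\\
 & $W-1-\eps(p-1)h/2$ & $\frac{(q-1)(h^2-1)}{p+1}$\\
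 & $W-1$ & $\frac{(q-1)(pq-q-2h^2+p+1)}{2}$\\
 & $q-1$ & $p-1$\\ \hline
\end{tabular}
\end{table}

\noindent\textbf{Proof.}
The words with $t=0$ form $\C_{(1,e)}$. Since $(p-1)/2$ is odd, Theorem \ref{Thm1}(ii) gives their
distribution as stated.

Fix $t\neq0$. The word $(0,0,t)$ has weight $q-1$. For $(a,b)\neq(0,0)$, equation (\ref{EqSub2}) and Lemma
\ref{LemGauss}(ii) show that the weight is $W-1-jh$, where
$$
j=\delta_{-t}(U)\quad(e\text{ odd}),\qquad
j=\tfrac12\big(\delta_{-t}(U)+\delta_t(V)\big)\quad(e\text{ even}).
$$

\emph{Case I: $e$ is odd.} By Lemma \ref{LemCount}, $j=\eps$ occurs $n_0/2+n_1^{-\eps}$ times and $j=\eps p$
occurs $n_2/2$ times.

\emph{Case II: $e$ is even.} We go through Table \ref{Tab2}, using $\eta(-t)=-\eta(t)$. The first row gives
$j=0$. The second row gives each of $j=\pm1$ exactly $M_-$ times. Of the $2n_1^\eps$ pairs with an entry
$\eps\nu_1$, half give $j=0$ and half give $j=-\eps$. The fourth row gives each of $j=\pm(p-1)/2$ exactly
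$n_2$ times. In total, $j=\eps$, $j=\eps(p-1)/2$ and $j=0$ occur $M_-+n_1^{-\eps}$, $n_2$ and $2M_++n_1$ times
respectively.

These counts do not depend on $t$. Multiplying them by $p-1$ and substituting (\ref{EqN}) and (\ref{EqM})
gives Table \ref{Tab5}. All the weights are positive, since $W\geq 2h^2>ph+1$.
\hfill$\blacksquare$

\smallskip

The three ternary APN exponents considered in \cite{LLHD} are $(3^m+1)/4+(3^m-1)/2$, $3^{(m+1)/2}-1$ and, when
$m\equiv3\pmod4$, $(3^{(m+1)/4}-1)(3^{(m+1)/2}+1)$. They are even, and they satisfy (\ref{EqCC}) with $\tau=0$
and $k=1$, $(m+1)/2$, $(m+1)/4$ respectively. Setting $p=3$ in Theorem \ref{Thm5} gives the corollary of
\cite{LLHD}.

\begin{cor}
For each of these exponents, the nonzero weights of $\C_{(1,e,s)}$ are
$$
2h^2-1-\eps h,\qquad 2h^2-\eps h,\qquad 2h^2-1,\qquad 2h^2,\qquad q-1,
$$
with respective multiplicities $(q-1)(2h^2-\eps h)$, $(q-1)(h^2+\eps h)$, $2(q-1)(h^2+1)$, $(q-1)(h^2+1)$ and
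$2$.
\end{cor}

\section{Summary and concluding remarks}\label{Sec6}

The results of \cite{LLHD} under the Congruence Condition all come from the change of variables
(\ref{EqSquare}) and the two moments $\sum U=\sum U\overline V=q^2$. The fourth moment was needed in
\cite{LLHD} to find how often the values $\pm(\nu_2,-\nu_0)$ occur. Lemma \ref{LemKey}(ii) shows directly that
they never do.

The count in the appendix of \cite{LLHD} is now a consequence. By Table \ref{Tab2} and (\ref{EqDiff}),
$$
\sum_{a,b\in\F_q}U^3V=q^4+q^2\big(2M_+-2M_-+(p^3+p)n_2\big)=q^4+q^2(q-1)(q-p).
$$
So for every odd prime $p$ and every $k$ coprime to $m$, the system
$$
x^2+y^2+z^2+w^2=0,\qquad x^{\sigma+1}+y^{\sigma+1}+z^{\sigma+1}-w^{\sigma+1}=0
$$
has $2q^2-pq-q+p$ solutions in $\F_q^4$, in agreement with \cite[Proposition 1]{LLHD}.

\end{document}
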